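# Almost isometric extension from countably many Gleason parts of $H^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suárez proved that a bounded continuous analytic function on one Gleason part of $H^\infty$ extends to a function in $H^\infty$. We prove this for every countable union of Gleason parts, trivial or not, with no separation hypothesis. The extension increases the norm by a factor of at most $1+\varepsilon$, and it can be chosen linearly on any separable space of data. We give a condition under which $\varepsilon=0$ is possible. In general $\varepsilon=0$ fails for a single part, and extension itself fails for $\aleph_1$ parts.

## 1. Introduction

Let $\mathcal M$ be the maximal ideal space of $H^\infty=H^\infty(\mathbb D)$. We identify functions in $H^\infty$ with their Gelfand transforms. For $x\in\mathcal M$, let $P(x)$ be its Gleason part and $L_x:\mathbb D\to P(x)$ its Hoffman map. If $E\subset\mathcal M$ is a union of parts, with the topology induced by $\mathcal M$, put
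$$A(E)=\{f:E\to\mathbb C\ \text{bounded and continuous}:\ f\circ L_x\text{ is holomorphic for all }x\in E\},$$
with the supremum norm. Clearly $H^\infty|_E\subset A(E)$.

### Previous results

Suárez [S2] proved that $H^\infty\circ L_m$ is closed and estimated the distance to the ideal of $P(m)$. He also showed that $H^\infty\circ L_m=H^\infty$ when $L_m$ is a homeomorphism, extending results of Hoffman [Ho] and of Gorkin, Lingenberg and Mortini [GLM].

The strongest extension theorem for nontrivial parts that we know is the main theorem of [S3] (Theorem 2.2 and Corollary 2.3 there):
$$H^\infty|_{P(m)}=A(P(m))\qquad\text{for every single nontrivial part }P(m).$$
The construction in [S3] loses an unspecified constant factor in the norm.

For trivial parts, Mortini [Mo] proved that a sequence of trivial points is interpolating if and only if it is discrete. Thus $H^\infty|_E=A(E)$ for countable *discrete* sets of trivial points. Brudnyi [Br] developed a Banach-valued theory for functions that are holomorphic on open subsets of $\mathcal M$. Our data are not given on a neighbourhood of $E$.

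### New results

**Theorem A.** *Let $E\subset\mathcal M$ be a union of countably many Gleason parts, let $Y$ be a separable subspace of $A(E)$, and let $\varepsilon>0$. There is a linear operator $T:Y\to H^\infty$ such that*
$$(Tf)|_E=f\quad(f\in Y),\qquad \|T\|\le 1+\varepsilon .$$
*In particular, $H^\infty|_E=A(E)$.*

The parts may accumulate on themselves and on each other in any way. Theorem A contains the theorems of Suárez and Mortini, each with constant $1+\varepsilon$.

**Corollary B.** *Let $E$ be a countable union of parts, and let $I(E)=\{F\in H^\infty:F|_E=0\}$.*

1. *Restriction is an isometric isomorphism of $H^\infty/I(E)$ onto $A(E)$. In particular $\operatorname{dist}(F,I(E))=\sup_E|F|$. The maximal ideal space of $A(E)$ is $\overline E$.*
2. *Let $X$ be a Banach space. Suppose that $f:E\to X$ has relatively compact range and that $\varphi\circ f\in A(E)$ for all $\varphi\in X^*$. Let $K$ be the closed absolutely convex hull of $f(E)$. Then, for each $\varepsilon>0$, $f$ has a continuous extension $F:\mathcal M\to(1+\varepsilon)K$ that is holomorphic in $\mathbb D$.*
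3. *If the parts in $E$ are nontrivial and different from $\mathbb D$, then every $f\in A(E)$ with $\|f\|<1$ is the restriction of a Blaschke product.*

Unimodular constants count as Blaschke products. Call a part other than $\mathbb D$ *nontangential* if it meets the closure of a Stolz angle. Call it *oricyclic* if it meets the closure of the region between two horocycles at the same point. These are the two classes discussed in [S3, §5].

**Theorem C.** *Theorem A holds with $\varepsilon=0$ if $E$ satisfies the following condition.*

> $(*)$ *Each part in $E$ contains a zero of some interpolating Blaschke product $b$ such that $b\circ L_x$ is a Blaschke product for all $x\in E$.*

*Every countable union of nontangential parts satisfies $(*)$, and so does every countable union of oricyclic parts. If $E=P(m)$ and $L_m$ is a homeomorphism, then $(*)$ is also necessary for norm-preserving extension.*

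The next theorem shows that Theorem A is optimal both in the constant and in the number of parts.

**Theorem D.**

1. *There are a part $P$ and an $f\in A(P)$ with no extension in $H^\infty$ of norm $\|f\|$.*
2. *There are a union $E$ of $\aleph_1$ nontrivial parts and an $f\in A(E)$ with no continuous extension to $\mathcal M$.*

Theorem D(1) comes from a homeomorphic disc that is not locally thin. We claim no priority for the existence of such discs (compare [GLM], [Iz]), but we include a proof.

From [S3] we take the idea of a hierarchy of hyperbolic discs, called "swarms" there. We replace the self-similarity estimates of [S3], which concern a single part, by a topological compatibility condition between different parts. The local models are then glued by a holomorphic partition of unity of $\ell^1$-norm close to $1$.

## 2. Notation and quoted facts

Bars over sets denote closures in $\mathcal M$, and $\mathcal B$ is the closed unit ball of $H^\infty$. The letter $C$ denotes absolute constants. By the corona theorem $\mathbb D$ is dense in $\mathcal M$, so non-strict inequalities between continuous functions pass from $\mathbb D$ to $\mathcal M$.

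Let $\rho$ be the pseudohyperbolic metric and $d=\log\frac{1+\rho}{1-\rho}$. Write $\Delta(w,s)$ and $\Delta[w,s]$ for the open and closed $d$-discs. Put
$$p(z,w)=1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},\qquad\text{so that}\quad e^{-d}\le p\le4e^{-d}.$$
For a Blaschke sequence $S$, let $b_S$ be its Blaschke product and let $\delta(S)=\inf_{w\in S}\prod_{z\in S\setminus\{w\}}\rho(z,w)$.

If $b_k\in\mathcal B$, then $\prod b_k$ means any normal limit of a subsequence of the partial products. Its modulus on $\mathbb D$ is $\prod|b_k|$. It vanishes at every point of $\mathcal M$ where some $b_k$ vanishes.

**(F1) Hoffman maps** ([Ho]; [Ga, Ch. X]). For $w\in\mathbb D$, $L_w(\zeta)=(\zeta+w)/(1+\bar w\zeta)$. For all $x\in\mathcal M$ we have $L_x(0)=x$, $L_x(\mathbb D)=P(x)$ and $H^\infty\circ L_x\subset H^\infty$. For each $\zeta$, the map $x\mapsto L_x(\zeta)$ is continuous.

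If $x$ lies in the closure of an interpolating sequence, then $L_x$ is injective and $x$ is called nontrivial. Otherwise $L_x$ is constant. If $x'=L_x(\zeta)$, then $L_{x'}=L_x\circ\tau$ for an automorphism $\tau$ of $\mathbb D$ with $\tau(0)=\zeta$.

By Schwarz's lemma, $(x,\zeta)\mapsto L_x(\zeta)$ is jointly continuous. Hence
$$\{x:L_x(Q)\subset U\}\ \text{ is open whenever $Q\subset\mathbb D$ is compact and $U\subset\mathcal M$ is open.}\tag{1}$$

**(F2) Interpolating sequences** ([Ho]; [Ga, Ch. X]; see also [S3, Lemmas 3.1–3.3]). Let $S$ be interpolating. The zero set of $b_S$ in $\mathcal M$ is $\overline S$, which is the Stone–Čech compactification of $S$. Given $x\in\overline S$, a neighbourhood $V$ of $x$ and $\delta<1$, there is $S'\subset S\cap V$ with $x\in\overline{S'}$ and $\delta(S')>\delta$.

If $\delta(S)\ge\delta>0$, then $|b_S(z)|\ge c(\delta)\rho(z,S)$, where $c(\delta)>0$ and $c(\delta)\to1$ as $\delta\to1$. Thus for each $\sigma\in(0,1)$ there are $\delta_\sigma<1$ and $s(\sigma)>0$ such that
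$$\delta(S)\ge\delta_\sigma,\quad d(z,S)\ge s(\sigma)\quad\Longrightarrow\quad|b_S(z)|\ge\sigma.\tag{2}$$

**(F3) $H^\infty$ is separating** (Suárez [S1]). If $K\subset\mathcal M$ is closed and $y\notin K$, there is $g\in H^\infty$ that vanishes at $y$ and has no zeros on $K$.

**(F4) Jones's corona estimate** ([Jo]; see also [Uc]). For each $\eta\in(0,1]$ there is $\beta(\eta)\in(0,1)$ with the following property. If $u,v\in\mathcal B$ and $\max(|u|,|v|)\ge\beta(\eta)$ on $\mathbb D$, then there are $u_1,v_1\in H^\infty$, of norm at most $1+\eta$, with
$$uu_1+vv_1=1,\qquad |uu_1|+|vv_1|\le1+\eta .$$
We use this through the function $h=vv_1$, which satisfies
$$|h|+|1-h|\le1+\eta,\qquad|h|\le2|v|,\qquad|1-h|\le2|u|.\tag{3}$$

## 3. Two lemmas

**Lemma 1.** *Let $E\subset\mathcal M\setminus\mathbb D$ be a countable union of parts, let $U\supset E$ be open, and let $0<\sigma<1$. There is $b\in\mathcal B$ with $b|_E=0$ and $|b|\ge\sigma$ on $\mathbb D\setminus U$.*

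*Proof.* The space $E$ is separable. By taking a product over a countable dense subset, it suffices to treat one point $y\in E$ and an arbitrary $\sigma<1$. So we seek $b\in\mathcal B$ with $b(y)=0$ and $|b|\ge\sigma$ on $\mathbb D\setminus U$.

Suppose $y$ is nontrivial. By (1) and (F2), there is $S$ with $y\in\overline S$, $\delta(S)\ge\delta_\sigma$, and $\Delta[w,s(\sigma)]\subset U$ for all $w\in S$. By (2), $b=b_S$ works.

Suppose $y$ is trivial, and fix a small $t>0$. Since $L_y\equiv y$, (1) gives an open set $V$ with $y\in V\subset U$ such that
$$p(z,w)<t\qquad(w\in V\cap\mathbb D,\ z\in\mathbb D\setminus U).$$
We may assume $0\notin V$. By (F3), there is $g\in\mathcal B$ with $g(y)=0$ and $|g|\ge c>0$ outside $V$. Write $g=Bg_0$, where $B$ is a Blaschke product and $g_0\in\mathcal B$ has no zeros in $\mathbb D$. If $g_0(y)=0$, take $b=g_0^{1/n}$ with $n$ large.

Otherwise $B(y)=0$. The zero sequence $Z$ of $B$, counted with multiplicity, lies in $V$. For $z\in\mathbb D\setminus U$,
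$$\sum_{w\in Z}p(z,w)\le-\log|B(z)|^2\le2\log(1/c).$$
We split $Z$ as in Hoffman's factorization argument. In each annulus
$$O_\nu=\{2^{-\nu-1}<1-|w|\le2^{-\nu}\},\qquad\nu\ge0,$$
order the zeros by argument in $[0,2\pi)$ and deal them cyclically into classes $Z_1,\dots,Z_n$.

Fix $z\in O_\mu\setminus U$. Moving $w\in O_\nu$ radially to the outer circle of $O_\nu$ changes $p(z,w)$ by at most an absolute factor. After this move, the ordered values of $p(z,w)$ form at most three monotone runs. In a monotone run, the sum over one class is at most the largest term plus $1/n$ times the whole sum. Therefore
$$\sum_{w\in Z_i\cap O_\nu}p(z,w)\le C\max_{w\in Z\cap O_\nu}p(z,w)+\frac Cn\sum_{w\in Z\cap O_\nu}p(z,w).$$
The maximum is at most $\min(t,C2^{-|\mu-\nu|})\le C\sqrt t\,2^{-|\mu-\nu|/2}$. Summing over $\nu$ gives
$$\sum_{w\in Z_i}p(z,w)\le C\sqrt t+\frac Cn\log\frac1c .$$
Choose first $t$ and then $n$ so that the right side is at most $1-\sigma^2$. Then
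$$|b_{Z_i}(z)|^2=\prod_{w\in Z_i}(1-p(z,w))\ge\sigma^2\qquad(z\in\mathbb D\setminus U)$$
for every $i$. At least one of the $n$ factors $b_{Z_i}$ of $B$ vanishes at $y$. ∎

The next lemma combines (F4) with an averaging device of Drury and Varopoulos (compare [Ga, Ch. VII, §2]).

**Lemma 2.** *For each $\varepsilon>0$ there is $\beta<1$ with the following property. Let $\theta_0,\theta_1,\dots\in\mathcal B$, and let $\Omega_0,\Omega_1,\dots\subset\mathbb D$ be pairwise disjoint. Suppose that*
$$\prod_{j:\,z\notin\Omega_j}|\theta_j(z)|\ge\beta\qquad(z\in\mathbb D).\tag{4}$$
*Then there are $h_j\in H^\infty$ such that, on $\mathbb D$,*
$$\sum_j|h_j|\le1+\varepsilon,\qquad\sum_j|h_j-\delta_{ij}|\le12|\theta_i|\quad\text{for every }i.$$

*Proof.* Choose $\eta\in(0,1]$ with $(1+\eta)^2\le1+\varepsilon$, and let $\beta=\beta(\eta)$. Fix $n$. For $\omega=(\omega_0,\dots,\omega_n)\in\{\pm1\}^{n+1}$, put
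$$u=\prod_{\omega_j=1}\theta_j,\qquad v=\prod_{\omega_j=-1}\theta_j .$$
Each $z$ lies in at most one $\Omega_j$, so (4) gives $\max(|u|,|v|)\ge\beta$. Take $h$ from (3) and set $F_\omega=2h-1$. Then
$$|F_\omega|\le1+\eta,\qquad|F_\omega-\omega_i|\le4|\theta_i|\quad(i\le n).$$
Let $\phi_j$ be the average of $\omega_jF_\omega$ over all $\omega$. Then $\phi_j-\delta_{ij}$ is the average of $\omega_j(F_\omega-\omega_i)$. Bessel's inequality gives
$$\sum_j|\phi_j|^2\le(1+\eta)^2,\qquad\sum_j|\phi_j-\delta_{ij}|^2\le16|\theta_i|^2.$$
Letting $n\to\infty$ along a diagonal subsequence, we obtain a full sequence $(\phi_j)$ in $H^\infty$ satisfying these inequalities for all $i$.

Put $h_j=\phi_j^2$. The first assertion is immediate. Since $h_j-\delta_{ij}=(\phi_j-\delta_{ij})(\phi_j+\delta_{ij})$, the Cauchy–Schwarz inequality gives
$$\sum_j|h_j-\delta_{ij}|\le4|\theta_i|(2+\eta)\le12|\theta_i|.\qquad∎$$

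## 4. Proof of Theorem A

If $\mathbb D\subset E$, take $Tf=f|_{\mathbb D}$ and use the density of $\mathbb D$. So assume $E\cap\mathbb D=\emptyset$.

Choose a dense sequence $(f_n)$ in the unit ball of $Y$, and put
$$q(x,x')=\sum_n2^{-n}|f_n(x)-f_n(x')|.$$
This is a continuous, totally bounded pseudometric on $E$. For every $f\in Y$,
$$\operatorname{osc}_f(t):=\sup\{|f(x)-f(x')|:q(x,x')\le t\}\longrightarrow0\qquad(t\to0).$$

Let $E_1$ be the union of the nontrivial parts in $E$, and let $\Gamma=E\setminus\overline{E_1}$. Then $\Gamma$ is a countable set of trivial points. If it is nonempty, list it as $a_1,a_2,\dots$, allowing repetitions.

### Step 1. Extension from $\Gamma$

We construct a linear map $T_\Gamma:Y\to H^\infty$ with $\|T_\Gamma\|\le1+\varepsilon$ and $T_\Gamma f=f$ on $\Gamma$. If $\Gamma=\emptyset$, take $T_\Gamma=0$.

**Claim.** If $\Gamma'$ is relatively clopen in $\Gamma$ and $\eta\in(0,1]$, there is $h\in H^\infty$ with $h|_\Gamma=1_{\Gamma'}$ and $|h|+|1-h|\le1+\eta$.

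Colour the points of $\Gamma$ according to membership in $\Gamma'$. Choose inductively open sets $N_k\ni a_k$ such that $\overline{N_k}$ misses

- the closure of the opposite colour class, and
- every $\overline{N_i}$ with $i<k$ and $a_i$ of the opposite colour.

This is possible because $a_k$ lies in none of these finitely many closed sets.

Lemma 1 gives $u\in\mathcal B$ vanishing on $\Gamma'$, with $|u|\ge\beta(\eta)$ on $\mathbb D\setminus\bigcup_{a_k\in\Gamma'}N_k$. It gives a corresponding $v$ for $\Gamma\setminus\Gamma'$. The two unions of neighbourhoods are disjoint, so $\max(|u|,|v|)\ge\beta(\eta)$. Now (3) proves the claim.

Choose a sequence of radii tending to $0$ that avoids the countable set $q(\Gamma\times\Gamma)$. The $q$-balls in $\Gamma$ with these radii are relatively clopen. List them as $\Gamma_1,\Gamma_2,\dots$. Apply the claim to $\Gamma_i$ with $\eta=\eta_i$, where $\prod(1+\eta_i)\le1+\varepsilon$, and call the resulting function $\chi_i$. For a word $\alpha\in\{0,1\}^n$, put
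$$\chi^\alpha=\prod_{\alpha_i=1}\chi_i\prod_{\alpha_i=0}(1-\chi_i).$$
On $\Gamma$, this is the indicator of a set $\Gamma^\alpha$. For fixed $n$ these sets partition $\Gamma$. By total boundedness, their largest $q$-diameter $t_n$ tends to $0$.

Choose $a^\alpha\in\Gamma^\alpha$ if this set is nonempty. Otherwise let $a^\alpha$ be the point chosen for $\alpha$ with its last letter deleted. (The empty word corresponds to $\Gamma$.) If $\alpha'$ extends $\alpha\in\{0,1\}^n$, then $q(a^{\alpha'},a^\alpha)\le t_n$. Define
$$T^{(n)}f=\sum_{\alpha\in\{0,1\}^n}f(a^\alpha)\chi^\alpha .$$
We have $\sum_{\alpha\in\{0,1\}^n}|\chi^\alpha|\le1+\varepsilon$. Moreover, $\chi^\alpha$ is the sum of the $\chi^{\alpha'}$ over the extensions $\alpha'$ of any fixed length. Hence
$$\|T^{(n)}\|\le1+\varepsilon,\qquad\|T^{(n')}f-T^{(n)}f\|\le(1+\varepsilon)\operatorname{osc}_f(t_n)\quad(n'\ge n).$$
Also $|T^{(n)}f-f|\le\operatorname{osc}_f(t_n)$ on $\Gamma$. So $T_\Gamma f=\lim_nT^{(n)}f$ has the required properties.

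If $E_1=\emptyset$, the proof is complete. Assume from now on that $E_1\ne\emptyset$.

### Step 2. Compatible interpolating sequences

Let $(y_k)$ list a countable dense subset of $E_1$, with each point occurring infinitely often. Choose open neighbourhoods $V_k\subset\mathcal M$ of $y_k$ such that
$$q(x,y_k)<1/k\qquad(x\in V_k\cap E).\tag{5}$$
Take $\beta$ from Lemma 2, and choose $\sigma_k\in(0,1)$ with $\prod\sigma_k\ge\sqrt\beta$. Put
$$s_k=s(\sigma_k),\qquad R_0=0,\qquad R_k=2s_k+2R_{k-1}.$$

We choose open sets $U_k\subset\mathcal M$ and interpolating sequences $S_k$ inductively. Write
$$W_k=\bigcup_{i\le k}\ \bigcup_{w\in S_i}\Delta(w,s_i),\qquad W_0=\emptyset .$$
The requirements are as follows.

- **(a)** $a_k\in U_k$, and $\overline{U_k}$ misses $\overline{E_1}\cup\overline{W_{k-1}}$. If $\Gamma=\emptyset$, then $U_k=\emptyset$.
- **(b)** $y_k\in\overline{S_k}\subset V_k$ and $d(0,S_k)>k+R_k$.
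- **(c)** $\delta(S_k)\ge\delta_{\sigma_k}$, and distinct points of $S_k$ are at distance greater than $R_k$.
- **(d)** For $w\in S_k$, the disc $\Delta[w,s_k]$ misses $\overline{U_1}\cup\dots\cup\overline{U_k}$.
- **(e)** If $i\le k$, $z\in S_i$, $w\in S_k$ and $d(z,w)\le R_k$, then $L_{y_k}(L_w^{-1}(z))\in V_i$.

Suppose the choices have been made for all indices below $k$. The set $W_{k-1}$ is contained in
$$\bigcup_{i<k}\{L_x(\zeta):x\in\overline{S_i},\ \zeta\in\Delta[0,s_i]\},$$
which is compact and consists of nontrivial points. Thus $a_k\notin\overline{E_1}\cup\overline{W_{k-1}}$, and we can choose $U_k$.

For $i<k$, consider the compact set
$$Q_i=\{\zeta\in\Delta[0,R_k]:L_{y_k}(\zeta)\notin V_i\}.$$
The point $x=y_k$ satisfies the finitely many conditions
$$L_x(Q_i)\cap\overline{S_i}=\emptyset\quad(i<k),\qquad L_x(\Delta[0,s_k])\cap\overline{U_i}=\emptyset\quad(i\le k).$$
The first holds by (b), and the second by (a). By (1), they hold for all $x$ in a neighbourhood $V$ of $y_k$. Shrink $V$ so that $\overline V\subset V_k\setminus\Delta[0,k+R_k]$. By (F2), choose $S_k\subset V$ satisfying (c), with $y_k\in\overline{S_k}$. Then (b) and (d) hold.

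It remains to check (e). If $i=k$, then $z=w$ by (c), and $L_{y_k}(0)=y_k\in V_k$. If $i<k$, the point $\zeta=L_w^{-1}(z)$ lies in $\Delta[0,R_k]$ and $L_w(\zeta)\in S_i$. Since $w\in V$, this forces $\zeta\notin Q_i$, which is (e).

### Step 3. The components of $W=\bigcup_kW_k$

For $w\in S_k$, let $G_{k,w}$ be the union of $\Delta(w,s_k)$ and the components of $W_{k-1}$ that meet this disc.

We show by induction that the components of $W_k$ have diameter at most $R_k$. Assuming this for $k-1$, we have $G_{k,w}\subset\Delta[w,R_k/2]$. By (c), the sets $G_{k,w}$, $w\in S_k$, are pairwise disjoint. Together with the remaining components of $W_{k-1}$, they partition $W_k$ into connected open sets. These are therefore the components of $W_k$, and the bound follows.

By (b), each $G_{k,w}$ is at distance greater than $k$ from $0$. So for $z\in W$ there is a last index $k$ such that $z$ belongs to some $G_{k,w}$. This set is the component of $z$ in every $W_l$ with $l\ge k$, and hence in $W$. It contains no point of $S_l$ for $l>k$.

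List the components of $W$ as $\Omega_1,\Omega_2,\dots$. If $\Omega_j=G_{k,w}$ with $k$ this last index, put
$$\psi_j=L_{y_k}\circ L_w^{-1}:\mathbb D\to E .$$
Condition (e) gives
$$\psi_j(z)\in V_i\cap E\qquad\text{whenever }z\in S_i\cap\Omega_j.\tag{6}$$

### Step 4. Gluing

For $j\ge1$, let $\theta_j=\prod_ib_{S_i\cap\Omega_j}$, which is a finite Blaschke product.

Put $\Omega_0=\mathbb D\cap\bigcup_kU_k$. By (a) and (d), $\Omega_0\cap W=\emptyset$. Lemma 1 gives $\theta_0\in\mathcal B$ vanishing on $\Gamma$, with $|\theta_0|\ge\sqrt\beta$ on $\mathbb D\setminus\Omega_0$. If $\Gamma=\emptyset$, take $\theta_0=1$.

To verify (4), fix $z\in\mathbb D$. Let $S_i'$ consist of the points of $S_i$ whose component in $W$ does not contain $z$. Then $d(z,S_i')\ge s_i$ and $\delta(S_i')\ge\delta_{\sigma_i}$. By (2),
$$\prod_{j\ge1:\ z\notin\Omega_j}|\theta_j(z)|=\prod_i|b_{S_i'}(z)|\ge\prod_i\sigma_i\ge\sqrt\beta .$$
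Together with the bound for $\theta_0$, this proves (4).

Take $(h_j)$ from Lemma 2. For $f\in Y$, put $g_0=T_\Gamma f$ and $g_j=f\circ\psi_j$ for $j\ge1$. These are functions in $H^\infty$ of norm at most $(1+\varepsilon)\|f\|$. Define
$$Tf=\sum_{j\ge0}h_jg_j .$$
The series converges pointwise with uniformly bounded partial sums. Thus $T:Y\to H^\infty$ is linear and $\|T\|\le(1+\varepsilon)^2$. Moreover,
$$|Tf-g_j|\le12(1+\varepsilon)\|f\|\,|\theta_j|\quad\text{on }\mathcal M,\qquad j\ge0.\tag{7}$$

Taking $j=0$ in (7) shows that $Tf=f$ on $\Gamma$.

Next let $z\in S_i$, and let $\Omega_j$ be its component. Then $\theta_j(z)=0$, so $Tf(z)=f(\psi_j(z))$. By (5) and (6),
$$|Tf(z)-f(y_i)|\le\operatorname{osc}_f(1/i)\qquad(z\in S_i).$$
Since $y_i\in\overline{S_i}$, it follows that $|Tf(y_i)-f(y_i)|\le\operatorname{osc}_f(1/i)$. Each point of our dense subset equals $y_i$ for arbitrarily large $i$, so $Tf=f$ on that subset. By continuity, $Tf=f$ on $E\cap\overline{E_1}$.

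Thus $Tf=f$ on $E$. Since $\varepsilon$ was arbitrary, Theorem A follows. ∎

## 5. Proof of Corollary B

(1) The isometry follows from Theorem A with $Y=\mathbb Cf$. The maximal ideal space of $H^\infty/I(E)$ is the common zero set of $I(E)$, which contains $\overline E$. If $x\notin\overline E$, choose an open $U\supset\overline E$ with $x\notin\overline U$. Lemma 1 gives $b\in I(E)$ with $|b(x)|\ge1/2$. So the common zero set is $\overline E$. (For a single part, this last fact is due to Gorkin [Go].)

(2) The space $Y=\{\varphi\circ f:\varphi\in X^*\}$ embeds isometrically in the space of continuous functions on the compact metric space $K$. So it is separable, and we may take $T$ from Theorem A.

For $x\in\mathcal M$, the linear functional $\varphi\mapsto T(\varphi\circ f)(x)$ is bounded in modulus by $(1+\varepsilon)\sup_K|\varphi|$. Since $K$ is compact and absolutely convex, the bipolar theorem shows that this functional is evaluation at a point $F(x)\in(1+\varepsilon)K$. The map $F$ extends $f$. It is weakly continuous with values in a norm-compact set, hence continuous. It is weakly holomorphic in $\mathbb D$, hence holomorphic there.

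(3) Extend $f$ to $F\in H^\infty$ with $\|F\|<1$. Let $(y_k)$ be dense in $E$. Choose interpolating sequences $S_k$ with $y_k\in\overline{S_k}$ and $\sum_{z\in S_k}(1-|z|)<2^{-k}$. Then $Z=\bigcup S_k$ is a Blaschke sequence, and $E\subset\overline Z$.

The Nevanlinna–Pick problem with data $F|_Z$ has more than one solution in $\mathcal B$, namely $F+tb_Z$ for small $t$. By Stray's theorem [St], every Nevanlinna–Pick problem with more than one solution has a Blaschke product among its solutions. This product agrees with $F$ on $\overline Z$. ∎

## 6. Proof of Theorem C

We may again assume $E\cap\mathbb D=\emptyset$.

### Sufficiency of $(*)$

List the parts in $E$ as $P(m_j)$, $j\ge1$, where $m_j\in\overline{S_j}$ and $b_{S_j}$ is as in $(*)$. Put
$$Z_j=\{L_w(\zeta):w\in S_j,\ |\zeta|\le1/2\}.$$
Let $(f_i)$ be dense in the unit ball of $Y$. Starting from $T_0=0$, we construct linear maps $T_n:Y\to H^\infty$ such that
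$$\|T_n\|<1,\qquad(T_nf)|_E=(1-2^{-n})f,\qquad\sup_{Z_j}|T_nf_i-T_{n-1}f_i|\le2^{2-n}\quad(i,j\le n).\tag{8}$$

Suppose $T_{n-1}$ is given. Theorem A provides $T'$ with $\|T'\|<1$ and $(T'f)|_E=(1-2^{-n})f$. The continuous function
$$\Phi=\max_{i\le n}|T'f_i-T_{n-1}f_i|$$
is at most $2$ on $\mathcal M$ and at most $2^{-n}$ on $E$. Hence
$$N=\{x\in\mathcal M:\Phi(L_x(\zeta))\ge2^{1-n}\text{ for some }|\zeta|\le1/2\}$$
is disjoint from $E$. It is closed by (1).

For $x\in E$, the Blaschke product $b_{S_j}\circ L_x$ is, up to a unimodular constant, the product of $b_{S_j\cap N}\circ L_x$ and $b_{S_j\setminus N}\circ L_x$. Both factors lie in $\mathcal B$, so both are Blaschke products. The first has no zeros, because the zeros of $b_{S_j\cap N}$ in $\mathcal M$ lie in $N$. It is therefore a unimodular constant. Consequently
$$v=\prod_{j\le n}(b_{S_j\cap N})^n$$
has modulus $1$ on $E$.

Choose $\eta\in(0,1]$ with $(1+\eta)\max(\|T'\|,\|T_{n-1}\|)<1$. Lemma 1, applied with $U=\{|v|>\beta(\eta)\}$, gives $u\in\mathcal B$ with $u|_E=0$ and $\max(|u|,|v|)\ge\beta(\eta)$. Take $h$ from (3), and set
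$$T_nf=(1-h)\,T_{n-1}f+h\,T'f .$$
Then $\|T_n\|<1$. Since $h=1$ on $E$, the second condition in (8) holds.

For the third condition, note that $|T_nf_i-T_{n-1}f_i|\le2|v|\Phi$ for $i\le n$. Let $z=L_w(\zeta)$, where $w\in S_j$, $j\le n$ and $|\zeta|\le1/2$. If $w\notin N$, then $\Phi(z)<2^{1-n}$. If $w\in N$, then $|v(z)|\le2^{-n}$ by Schwarz's lemma. In both cases $2|v(z)|\Phi(z)\le2^{2-n}$. This proves (8).

By (8) and the density of $(f_i)$, the sequence $T_nf$ converges uniformly on each $Z_j$, for every $f\in Y$. By Vitali's theorem it converges locally uniformly in $\mathbb D$. The limit defines a linear map $T:Y\to H^\infty$ with $\|T\|\le1$.

The convergence is also uniform on $\overline{Z_j}$, which contains $L_{m_j}(\zeta)$ for $|\zeta|\le1/2$. Hence $(Tf)\circ L_{m_j}=f\circ L_{m_j}$ on that disc, and therefore on $\mathbb D$. Thus $(Tf)|_E=f$.

### Nontangential and oricyclic parts

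Consider a part in $E$ lying over $\xi\in\partial\mathbb D$. In the nontangential case, take a cyclic group of hyperbolic automorphisms with fixed points $\pm\xi$. In the oricyclic case, take a cyclic parabolic group fixing $\xi$. The orbit $S$ of $0$ is interpolating: in the upper half-plane it is $\{a^ni\}_{n\in\mathbb Z}$ or $\{an+i\}_{n\in\mathbb Z}$.

For $w\in S$, the invariance of $S$ gives
$$b_S\circ L_w(\zeta)=\lambda\, b_S(\lambda'\zeta)\qquad\text{with }|\lambda|=|\lambda'|=1.$$
The functions of this form make up a compact family. So $b_S\circ L_x$ is a Blaschke product for all $x\in\overline S$. By (F1), the same holds whenever $P(x)$ meets $\overline S$.

Each Stolz angle at $\pm\xi$, or respectively each region between two horocycles at $\xi$, lies within bounded hyperbolic distance of $S$. By joint continuity of the Hoffman maps, every part in $E$ over a fixed point of the group therefore meets $\overline S$. At every other boundary point $b_S$ is analytic and unimodular, so $b_S\circ L_x$ is a unimodular constant for $x$ over such a point. This proves $(*)$.

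### Necessity for homeomorphic discs

If $L_m$ is a homeomorphism, then $L_m^{-1}$ belongs to $A(P(m))$ and has norm $1$. So the following lemma completes the proof of Theorem C.

**Lemma 3.** *Suppose $F\in\mathcal B$ and $F\circ L_m(\zeta)=\zeta$. Let $S$ be interpolating, with $m\in\overline S$. Then there is $S'\subset S$ with $m\in\overline{S'}$ and*
$$\sum_{z\in S'\setminus\{w\}}p(z,w)\longrightarrow0\qquad(w\to m,\ w\in S').\tag{9}$$
*In particular, $b_{S'}\circ L_m$ is a rotation.*

*Proof.* By (F2), choose $S'\subset S\cap\{|F|<1/2\}$ with $m\in\overline{S'}$ and $\delta(S')>3/4$. For distinct $z,w\in S'$ we have $|F(z)-L_w^{-1}(z)|\ge1/4$. The sequence $L_w^{-1}(S')$ also has $\delta>3/4$. Carleson's embedding theorem for this sequence gives
$$\frac1{16}\sum_{z\in S'\setminus\{w\}}p(z,w)\le C\|F\circ L_w-\mathrm{id}\|_{H^2}^2\le C\bigl(2-2\operatorname{Re}(F\circ L_w)'(0)\bigr).$$
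The right side tends to $0$ as $w\to m$, which proves (9). Hence
$$|(b_{S'}\circ L_w)'(0)|^2=\prod_{z\in S'\setminus\{w\}}(1-p(z,w))\longrightarrow1,$$
and Schwarz's lemma gives the last assertion. ∎

## 7. Proof of Theorem D

### An interpolating sequence

Normalize arc length so that the circle has length $1$. We build a tree of dyadic arcs whose root, of generation $0$, is the whole circle. Arcs are processed one at a time, generation by generation. The steps of the entire construction are numbered $t=1,2,\dots$.

Processing an arc $I$ of generation $n-1$ takes $2^n$ consecutive steps. At step $t$, divide the part of $I$ not yet covered by its children into dyadic arcs of length $2^{n-t^2}$. From each of these, select the first subarc of length $2^{-t^2}$ as a child of $I$. The division is possible because $n\le t$, so that $2^{n-t^2}\le2^{-(t-1)^2}$.

The children of $I$ are disjoint, and they cover the fraction
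$$1-(1-2^{-n})^{2^n}\in[1/2,\,3/4]$$
of $I$.

Let $z_I$ be the midpoint of $I$ multiplied by $1-|I|$, and let $S$ be the set of all $z_I$. These points are separated. The tree arcs inside a dyadic arc $J$ have total length at most $4|J|$. By Carleson's theorem, $S$ is interpolating. Moreover,
$$d(w,S\setminus\{w\})\to\infty\qquad(w\in S,\ |w|\to1).\tag{10}$$
Indeed, an arc from step $t$ differs in length by a factor of at least $2^{2t-1}$ from every arc of another step. Two arcs from the same step, of generation $n$, have midpoints at least $2^n$ times their length apart. Finally, each generation is finite.

**Claim.** The map $(x,\zeta)\mapsto L_x(\zeta)$ is a homeomorphism of $(\overline S\setminus S)\times\mathbb D$ onto its image.

By (10) and (F2), there is $c>0$ such that $|b_S(L_x(\zeta))|\ge c|\zeta|$ for all $x\in\overline S\setminus S$ and $\zeta\in\mathbb D$. Suppose that a net $x_\alpha'=L_{x_\alpha}(\zeta_\alpha)$ tends to $x'=L_x(\zeta)$, where $x_\alpha,x\in\overline S\setminus S$. Choose $\xi\in\mathbb D$ with $L_{x'}(\xi)=x$. By (F1),
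$$L_{x_\alpha'}(\xi)=L_{x_\alpha}(\zeta_\alpha')\longrightarrow x,\qquad\text{where }\rho(\zeta_\alpha,\zeta_\alpha')=|\xi|.$$
Since $b_S(x)=0$, we get $\zeta_\alpha'\to0$. So $\zeta_\alpha$ eventually stays in a compact subset of $\mathbb D$. Every cluster point $(x^*,\zeta^*)$ of $(x_\alpha,\zeta_\alpha)$ satisfies $x^*=L_{x^*}(0)=x$ and $L_x(\zeta^*)=L_x(\zeta)$. Hence $(x_\alpha,\zeta_\alpha)\to(x,\zeta)$. Applied to constant nets, this also proves injectivity, and the claim follows.

### Proof of (1)

Define a positive unital operator $\Pi$ on $\ell^\infty(S)=C(\overline S)$ as follows: $\Pi\phi(z_I)$ is the average of $\phi(z_J)$ over the children $J$ of $I$, with weights proportional to $|J|$. Let $\mu_x^k$ be the probability measure on $\overline S$ that represents $\phi\mapsto\Pi^k\phi(x)$.

Call a closed set $K\subset\overline S$ *invariant* if $\operatorname{supp}\mu_x^1\subset K$ for all $x\in K$. Equivalently, $\Pi\phi|_K=0$ whenever $\phi\ge0$ and $\phi|_K=0$. By compactness and Zorn's lemma, there is a minimal nonempty invariant set $K$. Fix $m\in K$.

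The closure $K'$ of $\bigcup_{k\ge1}\operatorname{supp}\mu_m^k$ is a nonempty subset of $K$. It is invariant, because $\int\Pi\phi\,d\mu_m^k=\int\phi\,d\mu_m^{k+1}$. Hence $K'=K$, and in particular $m\in K'$.

Let $S'\subset S$ with $m\in\overline{S'}$. Since $\overline{S'}$ is open in $\overline S$, there is $k\ge1$ with $\Pi^k1_{S'}(m)>0$. For $J\subset I$ we have $|J|/|I|\le Cp(z_J,z_I)$. Therefore
$$\Pi^k1_{S'}(w)\le C2^k\sum_{z\in S'\setminus\{w\}}p(z,w)\qquad(w\in S).$$
This shows that $m\notin S$, since otherwise we could take $S'=\{m\}$. It also shows that (9) fails for every admissible $S'$.

By the claim, $f=L_m^{-1}$ belongs to $A(P(m))$ and has norm $1$. By Lemma 3, it has no extension in $\mathcal B$.

### Proof of (2)

The space $\beta\mathbb N$ contains a discrete set of distinct points $\{x_\alpha:\alpha<\omega_1\}$ and a point $x$ such that every neighbourhood of $x$ contains all but countably many $x_\alpha$. This is known (see [BSV]); here is a short proof.

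Let $\mathcal Q$ be the Gleason cover of $\{0,1\}^{\omega_1}$, that is, the Stone space of its regular open algebra [Gl]. As an irreducible preimage of a separable space, $\mathcal Q$ is separable. It is thus a continuous image of $\beta\mathbb N$, and by projectivity it embeds in $\beta\mathbb N$.

Choose $x\in\mathcal Q$ over the zero vector. Let $x_\alpha$ be its image under the homeomorphism induced by flipping coordinate $\alpha$. The points $x_\alpha$ lie over the distinct unit vectors, so they form a discrete set. Each regular open set depends on countably many coordinates. So each clopen neighbourhood of $x$ contains all but countably many $x_\alpha$.

Since $\overline S\setminus S\cong\beta\mathbb N\setminus\mathbb N$ contains a copy of $\beta\mathbb N$, we may regard all these points as lying in $\overline S\setminus S$. Put $E=\bigcup_{\alpha<\omega_1}P(x_\alpha)$. By the claim, these parts are distinct and each is relatively clopen in $E$.

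Split $\omega_1$ into two uncountable sets, and let $f$ equal $0$ or $1$ on $P(x_\alpha)$ accordingly. Then $f\in A(E)$, and $f$ takes both values in every neighbourhood of $x$. So $f$ has no continuous extension to $\mathcal M$. ∎

We do not know whether the separability of $Y$ can be dropped from the linear statement in Theorem A.

## References

[BSV] B. Balcar, P. Simon, P. Vojtáš, *Refinement properties and extensions of filters in Boolean algebras*, Trans. Amer. Math. Soc. 267 (1981).

[Br] A. Brudnyi, *Banach-valued holomorphic functions on the maximal ideal space of $H^\infty$*, Invent. Math. 193 (2013); arXiv:1103.2347.

[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[Gl] A. M. Gleason, *Projective topological spaces*, Illinois J. Math. 2 (1958).

[Go] P. Gorkin, *Gleason parts and COP*, J. Funct. Anal. 83 (1989).

[GLM] P. Gorkin, H.-M. Lingenberg, R. Mortini, *Homeomorphic disks in the spectrum of $H^\infty$*, Indiana Univ. Math. J. 39 (1990).

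[Ho] K. Hoffman, *Bounded analytic functions and Gleason parts*, Ann. of Math. 86 (1967), 74–111.

[Iz] K. Izuchi, *Spreading Blaschke products and homeomorphic parts*, Complex Variables Theory Appl. 40 (2000).

[Jo] P. W. Jones, *Estimates for the corona problem*, J. Funct. Anal. 39 (1980), 162–181.

[Mo] R. Mortini, *Interpolating sequences in the spectrum of $H^\infty$ I*, Proc. Amer. Math. Soc. 128 (2000), 1703–1710.

[St] A. Stray, *Minimal interpolation by Blaschke products II*, Bull. London Math. Soc. 20 (1988).

[S1] D. Suárez, *Čech cohomology and covering dimension for the $H^\infty$ maximal ideal space*, J. Funct. Anal. 123 (1994), 233–263.

[S2] D. Suárez, *Homeomorphic analytic maps into the maximal ideal space of $H^\infty$*, Canad. J. Math. 51 (1999).

[S3] D. Suárez, *On the analytic structure of the $H^\infty$ maximal ideal space*, Int. J. Math. Game Theory Algebra 11 (2001), 15–32; posted on arXiv in January 2022.

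[Uc] A. Uchiyama, *The construction of certain BMO functions and the corona problem*, Pacific J. Math. 99 (1982).
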